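# A short proof of Truelsen's mean square theorem for products in residue classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Truelsen proved that the number of solutions of $ab\equiv\rho r \pmod q$ with $a\le M$, $b\le N$, $r\le K$ is asymptotic to $KMN/q$ on average over $\rho$. We prove the underlying variance estimate in about a page, using only Parseval's identity, a geometric series and Dirichlet's approximation theorem. The proof treats all residue classes to an arbitrary modulus at once. It also replaces the factor $q^{o(1)}$ in Shparlinski's refinement by $\log^2 2q$.

## 1. Introduction

Let $q$ be a positive integer and let $M,N\ge1$ be real. Put
$$
T(r)=\#\{(a,b)\in\mathbb N^2:\ a\le M,\ b\le N,\ ab\equiv r \ (\mathrm{mod}\ q)\}.
$$
In the notation of Truelsen [T], this is $\sum_{m\equiv r\,(q)}\tau_{M,N}(m)$.

Let $w(r)$ be the number of pairs of residues $a,b$ modulo $q$ with $ab\equiv r$. For $d\mid q$ there are $\varphi(q/d)$ residues $a$ with $(a,q)=d$. Each admits $d$ values of $b$ if $d\mid r$, and none otherwise. Hence
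$$
w(r)=\sum_{d\mid (r,q)}d\,\varphi(q/d)=\sum_{d\mid(r,q)}\ \sum_{c\mid q/d}dc\,\mu\Big(\frac q{dc}\Big).\tag{1}
$$
We study the mean squares
$$
V=\sum_{r\bmod q}\Delta(r)^2,\qquad\text{where}\quad \Delta(r)=T(r)-\frac{MN}{q^2}\,w(r),
$$
and, for real $K\ge1$,
$$
W=\sum_{\substack{\rho\bmod q\\(\rho,q)=1}}\Big(\sum_{r\le K}T(\rho r)-\frac{KMN}{q}\Big)^2 .
$$
Sums such as $\sum_{r\le K}$ run over positive integers, and $\tau$ denotes the divisor function.

### Known results

Truelsen conjectured that $\sum_{r\le K}T(\rho r)\sim KMN/q$ in the range below. He showed that this would imply Poissonian pair correlation of $n^2\alpha$ for Diophantine $\alpha$. His main theorem, announced in the abstract of [T], is that the conjecture holds on average.

**Truelsen's theorem** ([T, Theorems 1.8 and 1.9]). *Fix $\delta,\eta,\varepsilon>0$. Suppose that $M\asymp N$, $q\le N^{2-\delta}$ and $K\ge N^\eta$. Then, uniformly for $k\mid q$,*
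$$
\sum_{\substack{r\bmod q\\(r,q)=k}}\Delta(r)^2\ll \frac{N^{\max(7/2,\,4-\delta)+\varepsilon}}{q},\tag{A}
$$
*and*
$$
W\ll\frac{K^2N^4}{q}\bigg(q^{\varepsilon}\Big(\frac1q+\frac1K\Big)^2+N^{\max(-1/2,\,-\delta)+\varepsilon}\bigg).\tag{B}
$$

The difficulty lies in (A). Truelsen proves it by expanding the square, switching moduli and applying Weil's bound for Kloosterman sums.

The simplest earlier proof I know is Shparlinski's [S2, Theorem 5]. It also gives the best earlier bound I know for general $q$, namely $MNq^{o(1)}$ for the left side of (A). It has two stages.

1. The solutions are sorted by $(a,q)$. Inclusion–exclusion and Cauchy's inequality then reduce the problem to the mean square theorem [S1, Theorem 1] on modular inverses, applied modulo divisors of $q$.
2. That theorem is proved by expanding in additive characters, cutting the frequencies into logarithmically many ranges, and applying Cauchy's inequality again. In each range one opens the square and counts solutions of $h_1x_2\equiv h_2x_1$ with the divisor bound.

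For prime $q$, Shparlinski [S2, Theorem 6] improves (B) further in some ranges using Burgess's bound. We do not pursue that refinement.

### What is new

**Theorem 1.** *For every integer $q\ge1$ and all real $1\le M\le N$,*
$$
V\ll N^2+MN\log^2 2q,
$$
*with an absolute implied constant.*

**Theorem 2.** *For every integer $q\ge 1$ and all real $K,M,N\ge1$,*
$$
W\le 2K^2\tau(q)\,V+\frac{2M^2N^2\tau(q)^2}{q}.
$$

These imply (A) and (B) in their full range, with the exponents $7/2$ and $-1/2$ removed from the maxima (Section 3).

The main contribution is the proof of Theorem 1. We bound each Fourier coefficient of $\Delta$ individually, in such a way that the mean square of the bound is a product of two harmonic sums. Both stages above disappear. There is no reduction to coprime variables, no sieve, no decomposition into ranges, no four-variable congruence and no divisor bound.

The tools are classical. Splitting a sum of geometric series according to divisibility by the denominator of a rational approximation is the familiar treatment of "Type I" sums associated with Vinogradov. Goldston and Pandey [GP], following Brüdern, use this approach for the $L^1$ norm of $\sum_{n\le x}\tau(n)e^{2\pi i n\alpha}$. Our observation is that this splitting, together with $\min(x,y)\le\sqrt{xy}$, already proves Truelsen's theorem.

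## 2. Proof of Theorem 1

Write $e(x)=e^{2\pi ix}$ and $L=\log 2q$, and let $\|x\|$ be the distance from $x$ to the nearest integer. All implied constants in this section are absolute.

We use the following estimate twice. For integers $c$ and $m\ge1$,
$$
\sum_{\substack{j\bmod m\\ m\,\nmid\, cj}}\frac1{\|cj/m\|}\ll m\log 2m.\tag{2}
$$
Indeed, if $c/m$ has reduced denominator $m'$, then $cj/m$ takes each value $i/m'$ modulo $1$ exactly $m/m'$ times. So the sum is at most $2m\sum_{i\le m'/2}1/i$.

**Step 1: Fourier coefficients.** Let $1\le h\le q$, put $\alpha=h/q$, and let $n=q/(h,q)$ be the reduced denominator of $\alpha$. By the definition of $w$,
$$
\sum_{r\bmod q}w(r)e(r\alpha)=\sum_{a,b\bmod q}e(ab\alpha)=q\cdot\#\{a\bmod q:\ n\mid a\}=\frac{q^2}{n}.
$$
Therefore
$$
\widehat\Delta(h):=\sum_{r\bmod q}\Delta(r)e(r\alpha)=\sum_{a\le M}\sum_{b\le N}e(ab\alpha)-\frac{MN}{n}.
$$
The $a$ divisible by $n$ contribute $\lfloor M/n\rfloor\lfloor N\rfloor$, which is within $M+N\le 2N$ of $MN/n$. Summing the geometric series in $b$ for every other $a$ gives
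$$
|\widehat\Delta(h)|\le 2N+G(\alpha),\qquad\text{where}\quad G(\alpha)=\sum_{\substack{a\le M\\ a\alpha\notin\mathbb Z}}\min\Big(N,\frac1{2\|a\alpha\|}\Big).\tag{3}
$$

**Step 2: A pointwise bound.** By Dirichlet's approximation theorem there are coprime integers $u,s$ with
$$
1\le s\le 2M,\qquad \theta:=|s\alpha-u|\le\frac1{2M}.
$$
We may assume $s\le q$, since if $q\le 2M$ we can take $u/s=\alpha$. Note that $\theta=\|s\alpha\|$.

If $a\le M$ and $s\nmid a$, then
$$
\Big|a\alpha-\frac{au}s\Big|=\frac{a\theta}{s}\le\frac1{2s}\le\frac12\Big\|\frac{au}s\Big\|,
$$
so $2\|a\alpha\|\ge\|au/s\|$. Applying (2) to blocks of $s$ consecutive integers, we see that these $a$ contribute to $G(\alpha)$ at most
$$
\sum_{\substack{a\le M\\ s\,\nmid\, a}}\frac1{\|au/s\|}\ll\Big(\frac Ms+1\Big)s\log 2s\ll ML.
$$

The remaining $a$ are $a=sj$ with $j\le M/s$. For these $\|a\alpha\|=j\theta$, because $j\theta\le1/2$. If $\theta=0$, they do not occur in $G(\alpha)$. If $\theta>0$, then by $\min(x,y)\le\sqrt{xy}$ they contribute at most
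$$
\sum_{j\le M/s}\Big(\frac{N}{2j\theta}\Big)^{1/2}\ll\Big(\frac{MN}{s\|s\alpha\|}\Big)^{1/2}.
$$

We now square, and bound the term for our particular $s$ by the sum over all possible $s$:
$$
G(\alpha)^2\ll M^2L^2+MN\sum_{\substack{s\le q\\ s\alpha\notin\mathbb Z}}\frac1{s\|s\alpha\|}.\tag{4}
$$

**Step 3: Averaging.** By Parseval's identity, (3) and (4),
$$
V=\frac1q\sum_{h=1}^q|\widehat\Delta(h)|^2\ll N^2+M^2L^2+MN\sum_{s\le q}\frac1s\cdot\frac1q\sum_{\substack{h\bmod q\\ q\,\nmid\, sh}}\frac1{\|sh/q\|}.
$$
The innermost sum is $O(qL)$ by (2), and $\sum_{s\le q}1/s\ll L$. Since $M\le N$, we obtain $V\ll N^2+MNL^2$. ∎

## 3. Theorem 2 and Truelsen's theorem

**Proof of Theorem 2.** Let $(\rho,q)=1$. By (1),
$$
\sum_{r\le K}w(\rho r)=\sum_{d\mid q}d\,\varphi(q/d)\Big\lfloor \frac Kd\Big\rfloor.
$$
This differs from $K\sum_{d\mid q}\varphi(q/d)=Kq$ by at most $\sum_{d\mid q}d\,\varphi(q/d)\le q\tau(q)$. Hence
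$$
\Big|\sum_{r\le K}T(\rho r)-\frac{KMN}q\Big|\le\sum_{r\le K}|\Delta(\rho r)|+\frac{MN\tau(q)}q.
$$
Square, apply Cauchy's inequality and sum over $\rho$. The map $\rho\mapsto\rho r$ on residues modulo $q$ is at most $(r,q)$-to-one, so
$$
W\le 2KV\sum_{r\le K}(r,q)+\frac{2M^2N^2\tau(q)^2}{q}.
$$
The theorem follows from
$$
\sum_{r\le K}(r,q)\le\sum_{d\mid q}d\Big\lfloor \frac Kd\Big\rfloor\le K\tau(q).\tag{5}
$$
∎

**Proof of (A) and (B).** Let $M\asymp N$ and $q\le N^{2-\delta}$. Since $V$ is symmetric in $M$ and $N$, Theorem 1 gives
$$
V\ll N^2\log^2 2q\ll N^{2+\varepsilon}\le \frac{N^{4-\delta+\varepsilon}}q .
$$
The left side of (A) is at most $V$, so (A) follows. Theorem 2 and the standard bound $\tau(q)\ll q^{\varepsilon}$ now give, after renaming $\varepsilon$,
$$
W\ll\frac{K^2N^4}{q}\Big(\frac{q^\varepsilon}{K^2}+N^{-\delta+\varepsilon}\Big),
$$
which implies (B). ∎

In particular, since $q/\varphi(q)\le\tau(q)$, for $K\ge N^\eta$ we have
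$$
\frac1{\varphi(q)}\sum_{\substack{\rho\bmod q\\(\rho,q)=1}}\Big(\frac q{KMN}\sum_{r\le K}T(\rho r)-1\Big)^2\ll N^{-\min(\delta,\,2\eta)+\varepsilon}.
$$
This contains [T, Corollary 1.10], the statement that the conjecture holds on average, without its hypothesis $q\ge\sqrt N$.

## 4. Complements

These remarks are not needed for the proofs above.

**Unequal lengths.** The term $2N$ in (3) bounds the quantity $MN/n-\lfloor M/n\rfloor\lfloor N\rfloor$. This quantity also lies between $0$ and $MN(h,q)/q$, so its square is at most $2MN^2(h,q)/q$. By (5) with $K=q$, the term $N^2$ in Theorem 1 may therefore be replaced by $MN^2\tau(q)/q$. Thus
$$
V\ll MN\big(\tau(q)+\log^22q\big)\qquad(1\le M,N\le q).
$$
This recovers Shparlinski's bound $MNq^{o(1)}$ for unequal lengths up to $q$. The term $N^2$ cannot be dropped in general: for $q=2$, $M=1$ and $N$ an even integer, $\Delta(1)=N/4$.

**Sharpness.** As a uniform bound, Theorem 1 is within one logarithm of the truth. Let $M=N$ be a large integer and let $q$ be a prime with $N^2<q\le2N^2$. Then $\sum_rT(r)^2$ counts the solutions of $ab=cd$ in $\{1,\dots,N\}^4$, and their number is $\asymp N^2\log N$ by [ACZ]. Since $w(r)\le 2q$, we have $\sum_r(N^2w(r)/q^2)^2\le4N^2$. Hence $V\gg N^2\log q$.

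**Character sums.** Take $M=N$. The function $w$ is constant on the reduced residues, so for every nonprincipal character $\chi$ modulo $q$,
$$
\sum_{r\bmod q}\Delta(r)\chi(r)=\Big(\sum_{a\le N}\chi(a)\Big)^2.
$$
Orthogonality of characters and Theorem 1 give, for every modulus $q$,
$$
\frac1{\varphi(q)}\sum_{\chi\ne\chi_0}\Big|\sum_{a\le N}\chi(a)\Big|^4\le V\ll N^2\log^22q.
$$
For prime $q$ this bound is due to Ayyad, Cochrane and Zheng [ACZ], who also treat shifted intervals. For general $q$, bounds of the form $N^2q^{o(1)}$ are due to Friedlander and Iwaniec [FI] and to Cochrane and Shi [CS].

## References

Theorem numbers refer to the arXiv versions.

[ACZ] A. Ayyad, T. Cochrane and Z. Zheng, *The congruence $x_1x_2\equiv x_3x_4 \pmod p$, the equation $x_1x_2=x_3x_4$, and mean values of character sums*, J. Number Theory 59 (1996), 398–413.

[CS] T. Cochrane and S. Shi, *The congruence $x_1x_2\equiv x_3x_4\pmod m$ and mean values of character sums*, J. Number Theory 130 (2010), 767–785.

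[FI] J. B. Friedlander and H. Iwaniec, *The divisor problem for arithmetic progressions*, Acta Arith. 45 (1985), 273–277.

[GP] D. A. Goldston and M. Pandey, *On the $L^1$ norm of an exponential sum involving the divisor function*, arXiv:1704.05953.

[S1] I. E. Shparlinski, *Distribution of modular inverses and multiples of small integers and the Sato–Tate conjecture on average*, Michigan Math. J. 56 (2008), 99–111; arXiv:math/0608596.

[S2] I. E. Shparlinski, *On the restricted divisor function in arithmetic progressions*, Rev. Mat. Iberoam. 28 (2012), 231–238; arXiv:1003.5347.

[T] J. L. Truelsen, *Divisor problems and the pair correlation for the fractional parts of $n^2\alpha$*, Int. Math. Res. Not. (2010), 3144–3183; arXiv:0908.4389.
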